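\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\ge\geqslant
\renewcommand\le\leqslant
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rel}{\mathrm{Rel}}

\title[Dimension of $G^1$ spline spaces]{A short proof of the dimension
formula for geometrically continuous splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

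\begin{abstract}
We give a short proof of the formula of Mourrain, Vidunas and Villamizar
for the dimension of the space of $G^1$ splines on a surface glued from
triangles and rectangles, with any topology and rational gluing data.
Instead of constructing splines, we count the linear relations among the
gluing conditions. From the separability degree on, every relation is a sum
of relations located at the vertices, and these are fixed vectors of a
product of $4\times4$ matrices. Only linear algebra is used. We add
elementary proofs of a bound on the separability and of a closed form of the
formula. Separability is understood as in the original proof; an example
shows that the weaker wording of the original definition does not suffice.
\end{abstract}

\maketitle

\section{Introduction}

A smooth shape of complicated topology cannot be described by one polynomial
patch. In geometric modeling it is assembled from triangular and rectangular
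patches, whose values and first derivatives agree along common edges after a
change of parameters. This is geometric continuity of order one
\cite{DeRose}, \cite{Hahn}. Once the changes of parameters and the degree
are fixed, the piecewise polynomial functions which meet these requirements
form a vector space. Its dimension is the number of degrees of freedom
available for design, fitting or isogeometric analysis.

For $C^1$ splines on planar triangulations, Strang \cite{Strang} predicted
the dimension by counting coefficients, smoothness conditions, and
redundancies among the conditions at the vertices. Morgan and Scott
\cite{MS} established the formula in degree $\ge5$ by constructing a basis.
Billera \cite{Billera} organized the conditions into a chain complex; see
\cite{Yuan} for a recent treatment by sheaves. In their study of
approximation order, de Boor and H\"ollig \cite{dBH} regarded the conditions
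as linear forms in the Bernstein coefficients and localized them near the
vertices.

For surfaces of any topology with rational gluing data, the dimension was
determined by Mourrain, Vidunas and Villamizar \cite[Theorem~6.3]{MVV}, in
all degrees at least equal to the separability of the edges. They describe
the Taylor coefficients that can occur at each vertex, lift them to splines,
and split the remaining splines into edge and face parts. The edges are
analyzed by a graded resolution of a syzygy module. Vidunas \cite{Vidunas}
gave a formula and a basis structure in a closely related setting. Bases of
vertex, edge and face functions were later built for macro-patches
\cite{BMV} and for splines which are $C^2$ at the vertices \cite{GKKTV}.
A chain complex for $G^r$ splines was introduced in \cite{MMVY}, where it
yields explicit $G^1$ formulas for two patches and for the star of a vertex.

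Our aim is to prove the theorem of \cite{MVV} directly from the identity
\[
 \text{dimension}=\text{unknowns}-\text{conditions}+\text{relations}.
\]
There are two steps. First, a Bernstein coefficient in the middle of an edge
occurs in the conditions of that edge only. So a relation among the
conditions involves only corner coefficients, and by separability it splits
into one relation for each vertex. Second, a relation at a vertex is a row
vector which returns to itself when carried around the vertex. Such vectors
form a space of dimension $0$, $3$ or $4$.

No spline has to be constructed, so the lifting and the decomposition of the
spline space both disappear. So does the count of crossing edges, which
enters the vertex and edge dimensions in \cite{MVV} with opposite signs. No
commutative algebra is needed, even to make the formula explicit. On the
other hand, the argument does not produce a basis.

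The plan of the count is Strang's, and the dual point of view is that of
\cite{dBH}. The setting, the Taylor maps, the use of syzygies and the notion
of separability come from \cite{MVV}, but none of the results of that paper
is assumed. The computation at a crossing vertex is a matrix form of those
in \cite{PF} and \cite[Lemma~2.8]{MVV}.

One point of the statement needs care. We define separability by the
property that the proof in \cite{MVV} uses. The definition printed there is
weaker in a degenerate case, and with that wording the formula is false.

Sections~\ref{sec:surface} and~\ref{sec:space} set up the surfaces and their
spline spaces. Section~\ref{sec:edge} describes the conditions along an edge
and Section~\ref{sec:vertex} the relations around a vertex. The formula is
proved in Section~\ref{sec:mesh} and compared with known cases in
Section~\ref{sec:examples}. An appendix, on which nothing else depends,
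discusses the definition of separability and the bound for it given in
\cite{MVV}.

\section{Topological surfaces}\label{sec:surface}

\begin{definition}
A \emph{topological surface} $\cM$ consists of a finite set $\cM_2$ of
triangles and rectangles, the \emph{faces}, and of affine identifications
between disjoint pairs of distinct sides. A pair of identified sides is an
\emph{interior edge}, an unpaired side is a \emph{boundary edge}, and a
class of identified corners is a \emph{vertex}.
\end{definition}

The words \emph{side} and \emph{corner} always refer to the polygons before
gluing. The surface need not be orientable, two sides of one face may be
paired, and the two \emph{ends} of an edge may lie at the same vertex. We
write $\cM_1$, $\cM_1^\circ$, $\cM_0$ for the sets of edges, interior edges
and vertices. The numbers of rectangles, triangles, edges, vertices and
interior vertices are $F_\Box$, $F_\Delta$, $F_1$, $F_0$ and $F_0^\circ$. We
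put $\delta(\sigma)=1$ for a triangle and $\delta(\sigma)=0$ for a
rectangle.

A corner lies on two sides. Hence the corners at a vertex form either a
cycle (\emph{interior vertex}) or a chain between two ends of boundary edges
(\emph{boundary vertex}). So there are as many boundary vertices as boundary
edges, and counting the sides gives
\begin{equation}\label{eq:count}
 F_0-F_0^\circ=2F_1-4F_\Box-3F_\Delta .
\end{equation}

\subsection{Gluing data}\label{ssec:gluing}
At a corner we use affine coordinates $(u,v)$ in which its two sides are
$[0,1]\times\{0\}$ and $\{0\}\times[0,1]$. Let $\tau$ be an interior edge.
Choose an end of $\tau$ and an order of its two sides, let
$\sigma_1,\sigma_2$ be their faces, and put $\delta_i=\delta(\sigma_i)$.
Take coordinates at this end such that $\tau$ is $v=0$ in $\sigma_1$ and
$u=0$ in $\sigma_2$. For functions $f_i$ on $\sigma_i$, let
\begin{align*}
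 g_1(t)&=f_1(t,0), & h_1(t)&=\partial_vf_1(t,0),\\
 g_2(t)&=f_2(0,t), & h_2(t)&=\partial_uf_2(0,t).
\end{align*}
The \emph{gluing data} of $\tau$ are polynomials $[a,b,c]$ with
$\gcd(a,b,c)=1$, such that $b$ and $c$ have no zero on $[0,1]$. With
$\ma=a/c$ and $\mb=b/c$, the functions $f_1,f_2$ join $G^1$ along $\tau$ if
\begin{equation}\label{eq:glue}
 g_1=g_2=:g,\qquad h_1=\ma\,g'+\mb\,h_2 .
\end{equation}
The form of these equations does not depend on the choices. Exchanging the
sides replaces $(\ma,\mb)$ by $(-\ma/\mb,1/\mb)$. Passing to the other end
replaces $(g_i,h_i)$ by $(g_i,h_i-\delta_ig_i')$ and $(\ma,\mb)$ by
$(\delta_1-\delta_2\mb-\ma,\mb)$, all evaluated at $1-t$.

\begin{definition}
An end of an interior edge is \emph{crossing} if $\ma(0)=0$ for the gluing
data at that end. An interior vertex is \emph{crossing} if all the ends at
it are crossing. The number of crossing vertices is $F_+$.
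\end{definition}

\subsection{Compatibility at a vertex}\label{ssec:comp}
Number the corners at a vertex $\gamma$ consecutively from $1$ to $F$. Let
$\tau_i$ be the end between the corners $i$ and $i+1$, given by $v=0$ in the
former and by $u=0$ in the latter. Here $i$ is taken modulo $F$ if $\gamma$
is interior, and $1\le i<F$ otherwise. We write
$\ma_i,\mb_i,\ma_i',\mb_i'$ for the values at $0$ of the gluing data of
$\tau_i$ and of their derivatives. We make the standing assumptions of
\cite[\S2.3, \S3]{MVV}.

\begin{condition}\label{cond:1}
At every interior vertex,
\[
 \begin{pmatrix}0&1\\ \mb_1&\ma_1\end{pmatrix}\cdots
 \begin{pmatrix}0&1\\ \mb_F&\ma_F\end{pmatrix}
 =\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]
\end{condition}

\begin{condition}\label{cond:2}
At every crossing vertex, $F=4$ and the two numbers
\[
 \kappa_1=\ma_1'+\frac{\mb_4'}{\mb_4}
   +\mb_1\Bigl(\ma_3'+\frac{\mb_2'}{\mb_2}\Bigr),\qquad
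 \kappa_2=\ma_2'+\frac{\mb_1'}{\mb_1}
   +\mb_2\Bigl(\ma_4'+\frac{\mb_3'}{\mb_3}\Bigr)
\]
are zero.
\end{condition}

\section{The spline space}\label{sec:space}

Let $\cR_k(\sigma)$ be the space of polynomials of degree $\le k$ if
$\sigma$ is a triangle, and of bi-degree $\le(k,k)$ if $\sigma$ is a
rectangle.

\begin{definition}
The \emph{spline space} $\cS^1_k(\cM)$ consists of the elements of
$\cR_k=\bigoplus_{\sigma\in\cM_2}\cR_k(\sigma)$ which satisfy
\eqref{eq:glue} along every interior edge.
\end{definition}

Let $e$ be a side of $\sigma$, with affine equation $\ell_e=0$. The
\emph{trace} of $f\in\cR_k(\sigma)$ on $e$ is its class modulo $\ell_e^2$.
It amounts to the pair $(g,h)$ of Section~\ref{ssec:gluing}, which is
subject only to $\deg g\le k$ and $\deg h\le k-\delta(\sigma)$. So the
traces on $e$ form a space $U_e$ of dimension $2k+2-\delta(\sigma)$. The
\emph{jet} of $f$ at a corner is the column vector
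\[
 j=(f,\ \partial_uf,\ \partial_vf,\ \partial_u\partial_vf)^{T}(0,0).
\]
It can be read from the trace on either side through that corner.

\begin{lemma}\label{lem:face}
Let $k\ge3+\delta(\sigma)$.
\begin{enumerate}
\item[(i)] The jets of $f\in\cR_k(\sigma)$ at the corners of $\sigma$ can be
prescribed arbitrarily and independently.
\item[(ii)] An element of $U_e$ with zero jets at both corners of $e$ is the
trace of some $f\in\cR_k(\sigma)$ with zero trace on the other sides.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to scalars, the Bernstein basis of $\cR_k(\sigma)$ consists of the
products $\prod_e\ell_e^{\alpha_e}$ whose exponents add up to $k$ over the
three sides of a triangle, or over each pair of opposite sides of a
rectangle. Call such a product \emph{near} $e$ if $\alpha_e\le1$; otherwise
its trace on $e$ is zero. As $k\ge3+\delta(\sigma)$, no product is near
three sides or near two opposite sides.

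Only the four products near both sides of a corner have a nonzero jet there.
These four jets are independent, since the lowest terms of the products are
$1,u,v,uv$ up to scalars. Different corners have disjoint sets of four
products, which proves (i).

For (ii), take any polynomial with the given trace and delete from its
expansion the products which are not near $e$. The products belonging to the
two corners of $e$ have coefficient zero, because the jets vanish. Those
that remain are near no other side.
\end{proof}

\section{$G^1$ conditions along an edge}\label{sec:edge}

\subsection{Conditions and syzygies}
Let $\tau$ be an interior edge with sides $e_1,e_2$. Let
$U_\tau=U_{e_1}\oplus U_{e_2}$, and let $E_\tau\subset U_\tau$ be the space
of solutions of \eqref{eq:glue}. A \emph{condition along $\tau$} is a linear
form on $U_\tau$ which vanishes on $E_\tau$. The space of these forms is
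denoted $L_\tau$.

\begin{definition}\label{def:d}
Let $Z_k$ be the space of triples of polynomials $(A,B,C)$ with
$aA+bB+cC=0$ and
\[
 \deg A\le k-1,\qquad \deg B\le k-\delta_2,\qquad \deg C\le k-\delta_1,
\]
and let $d_\tau(k)=\dim Z_k$. For a boundary edge $\tau$ of a face $\sigma$
we put $L_\tau=0$ and, following \cite[Remark~4.14]{MVV},
$d_\tau(k)=2k+3-\delta(\sigma)$.
\end{definition}

An element of $E_\tau$ amounts to a constant $g(0)$ and a syzygy
$(g',h_2,-h_1)\in Z_k$. Thus $\dim E_\tau=1+d_\tau(k)$, and
\begin{equation}\label{eq:L}
 \dim L_\tau=3+(2k-\delta_1)+(2k-\delta_2)-d_\tau(k).
\end{equation}
For a boundary edge the same formula holds with one bracket instead of two.
Each side of each face thus contributes one bracket to the sum
\begin{equation}\label{eq:sumL}
 \sum_{\tau\in\cM_1}\dim L_\tau
 =3F_1+8kF_\Box+(6k-3)F_\Delta-\sum_{\tau\in\cM_1}d_\tau(k).
\end{equation}

\subsection{Separation of the two ends}
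At an end of an interior edge $\tau$, the jets of the two corners are
$j_1=(g_1,g_1',h_1,h_1')^T(0)$ and $j_2=(g_2,h_2,g_2',h_2')^T(0)$.
Evaluating \eqref{eq:glue} and its derivative at $0$ gives
\begin{equation}\label{eq:G}
 j_1-Gj_2=\begin{pmatrix}0\\0\\0\\ \ma(0)g''(0)\end{pmatrix},\qquad
 G=\begin{pmatrix}
  1&0&0&0\\
  0&0&1&0\\
  0&\mb(0)&\ma(0)&0\\
  0&\mb'(0)&\ma'(0)&\mb(0)
 \end{pmatrix}.
\end{equation}
Let $\cH\subset\RR^8$ be the space of pairs $(j_1,j_2)$ which satisfy
\eqref{eq:G} for some value of $g''(0)$. These are the jets of all smooth
solutions of \eqref{eq:glue}, so $\cH$ does not depend on the order of the
sides. The linear forms which vanish on $\cH$ are
\begin{equation}\label{eq:end}
 x\,(j_1-Gj_2),
\end{equation}
where $x\in\RR^4$ is a row vector whose last entry is zero unless the end is
crossing. We call them \emph{end conditions}.

Let $\cH'$ be the corresponding space at the other end, and let
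$T_\tau\colon U_\tau\to\RR^8\times\RR^8$ take the jets at both ends. Then
$T_\tau(E_\tau)\subset\cH\times\cH'$. So an end condition, composed with
$T_\tau$, is a condition along $\tau$.

\begin{definition}\label{def:sep}
The \emph{separability} $\ms(\tau)$ of an interior edge is the least $k$ for
which
\begin{equation}\label{eq:sep}
 T_\tau(E_\tau)=\cH\times\cH'.
\end{equation}
For a boundary edge of a face $\sigma$, $\ms(\tau)=3+\delta(\sigma)$. We put
$\ms^*=\max_{\tau\in\cM_1}\ms(\tau)$.
\end{definition}

Proposition~\ref{prop:explicit} will show that $\ms(\tau)$ is finite. Since
$E_\tau$ grows with $k$, \eqref{eq:sep} holds for every $k\ge\ms(\tau)$. As
$G$ is invertible, each of $j_1,j_2$ takes all values on $\cH$. So
\eqref{eq:sep} forces $\dim U_{e_i}\ge8$, that is, $k\ge3+\delta_i$. Hence
Lemma~\ref{lem:face} applies to the faces of any edge $\tau$ when
$k\ge\ms(\tau)$.

\begin{lemma}\label{lem:edge}
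Let $\tau$ be an interior edge and $k\ge\ms(\tau)$. If $\lambda\in L_\tau$
vanishes on $\ker T_\tau$, then $\lambda$ is, in a unique way, the sum of
two end conditions, one at each end.
\end{lemma}

\begin{proof}
The map $T_\tau$ is onto by Lemma~\ref{lem:face}(i), so $\lambda$ comes from
a unique linear form on $\RR^8\times\RR^8$. By \eqref{eq:sep}, this form
vanishes on $\cH\times\cH'$, so its two components vanish on $\cH$ and on
$\cH'$.
\end{proof}

\section{$G^1$ conditions around a vertex}\label{sec:vertex}

Let $\gamma$ be a vertex, numbered as in Section~\ref{ssec:comp}. Let $j_i$
be the jet at the corner $i$, and $G_i$ the matrix \eqref{eq:G} of $\tau_i$.
A \emph{relation at $\gamma$} is a family of end conditions, one for each
$\tau_i$, such that
\begin{equation}\label{eq:relv}
 \sum_i x_i\,(j_i-G_i\,j_{i+1})=0
 \qquad\text{for all } j_1,\dots,j_F\in\RR^4 .
\end{equation}
These families form a vector space $\Rel(\gamma)$.

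\begin{proposition}\label{prop:vertex}
The dimension of $\Rel(\gamma)$ is $0$ at a boundary vertex, $4$ at a
crossing vertex, and $3$ at any other interior vertex.
\end{proposition}

\begin{proof}
Comparing coefficients at the corner between $\tau_i$ and $\tau_{i+1}$ gives
\[
 x_{i+1}=x_iG_i .
\]
At a boundary vertex, the coefficient of $j_1$ gives also $x_1=0$, and then
every $x_i$ is zero.

At an interior vertex, the solutions correspond to the vectors $x_1$ with
$x_1\Pi=x_1$, where $\Pi=G_1\cdots G_F$. The last entry of $x_{i+1}$ is
$\mb_i\ne0$ times that of $x_i$. So the restriction in \eqref{eq:end} is
void if $\gamma$ is crossing, and otherwise says exactly that the last entry
of $x_1$ is zero. By the block form of the $G_i$ and
Condition~\ref{cond:1}, the first three rows of $\Pi$ are those of the
identity. This gives dimension $3$ when $\gamma$ is not crossing.

If $\gamma$ is crossing, then
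\[
 G_1G_2=\begin{pmatrix}
  1&0&0&0\\
  0&\mb_2&0&0\\
  0&0&\mb_1&0\\
  0&\ma_1'\mb_2+\mb_1\mb_2'&\mb_1'+\mb_1\ma_2'&\mb_1\mb_2
 \end{pmatrix},
\]
and likewise for $G_3G_4$. Condition~\ref{cond:1} reads
$\mb_1\mb_3=\mb_2\mb_4=1$, and the last row of the product of these two
matrices is then $(0,\kappa_1,\kappa_2,1)$. By Condition~\ref{cond:2}, $\Pi$
is the identity, and the dimension is $4$.
\end{proof}

\section{$G^1$ splines on the whole surface}\label{sec:mesh}

\subsection{Relations among the conditions}
A condition along an edge acts on $f\in\cR_k$ through the traces of $f$. Let
$\Rel$ be the space of families $(\lambda_\tau)\in\bigoplus_\tau L_\tau$
such that $\sum_\tau\lambda_\tau(f)=0$ for all $f\in\cR_k$. The spline space
is the common kernel of all the conditions, so
\begin{equation}\label{eq:rank}
 \dim\cS^1_k(\cM)=\dim\cR_k-\sum_{\tau\in\cM_1}\dim L_\tau+\dim\Rel .
\end{equation}

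\begin{proposition}\label{prop:local}
For $k\ge\ms^*$, we have $\Rel\cong\bigoplus_{\gamma\in\cM_0}\Rel(\gamma)$.
\end{proposition}

\begin{proof}
Let $(\lambda_\tau)\in\Rel$, let $\tau$ be an interior edge and let
$w\in\ker T_\tau$. Lemma~\ref{lem:face}(ii), applied to each side of $\tau$,
gives $f\in\cR_k$ with traces $w$ along $\tau$ and zero trace on all other
sides. Evaluating the relation at $f$ gives $\lambda_\tau(w)=0$. By
Lemma~\ref{lem:edge}, $\lambda_\tau$ is uniquely a sum of two end
conditions.

Thus $\Rel$ is the space of families of end conditions, one for each end of
each interior edge, whose sum vanishes on $\cR_k$. By
Lemma~\ref{lem:face}(i), the jets at all the corners are independent
variables. The end conditions at a vertex involve only the corners at that
vertex. So the sum vanishes if and only if \eqref{eq:relv} holds at every
vertex.
\end{proof}

\subsection{The dimension formula}

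\begin{theorem}[{\cite[Theorem 6.3]{MVV}}]\label{thm:dim}
Let $\cM$ be a topological surface with rational gluing data satisfying
Conditions~\ref{cond:1} and~\ref{cond:2}. For every $k\ge\ms^*$,
\begin{align*}
 \dim\cS^1_k(\cM)={}&(k-3)^2F_\Box+\tfrac12(k-5)(k-4)F_\Delta
   +\sum_{\tau\in\cM_1}d_\tau(k)\\
 &+4F_\Box+3F_\Delta-9F_1+3F_0+F_+ .
\end{align*}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:local} and~\ref{prop:vertex},
$\dim\Rel=3F_0^\circ+F_+$. So \eqref{eq:rank} becomes
\begin{equation}\label{eq:strang}
 \dim\cS^1_k(\cM)=(k+1)^2F_\Box+\tbinom{k+2}{2}F_\Delta
  -\sum_{\tau\in\cM_1}\dim L_\tau+3F_0^\circ+F_+ .
\end{equation}
Substitute \eqref{eq:sumL} and \eqref{eq:count}. The coefficient of $F_\Box$
is $(k+1)^2-8k+12=(k-3)^2+4$, that of $F_\Delta$ is
$\binom{k+2}{2}-6k+12=\frac12(k-5)(k-4)+3$, and the remaining terms are
$\sum_\tau d_\tau(k)-9F_1+3F_0+F_+$.
\end{proof}

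\subsection{An explicit form}
The proof of the theorem is complete. To apply it, one wants a bound for
$\ms(\tau)$ and the value of $d_\tau(k)$; the latter is obtained in
\cite[Lemma~4.3]{MVV} from a graded resolution. For an interior edge, with
$\deg0=-\infty$, let
\begin{align*}
 n_\tau&=\max(\deg a,\ \deg b,\ \deg c),\\
 N_\tau&=\max(\deg a-1,\ \deg b-\delta_2,\ \deg c-\delta_1).
\end{align*}

\begin{proposition}\label{prop:explicit}
Let $\tau$ be an interior edge. Then
\begin{enumerate}
\item[(i)] $\ms(\tau)\le n_\tau+5$;
\item[(ii)] $d_\tau(k)=2k+1-\delta_1-\delta_2-N_\tau$ for $k\ge\ms(\tau)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The jets of a smooth solution of \eqref{eq:glue} at an end depend only
on the values of $g,g',g'',h_2,h_2'$ there. So it suffices to show that
these ten numbers, at $t=0$ and $t=1$, are arbitrary on $E_\tau$ when
$k=n_\tau+5$. For $P,Q$ of degree $\le4$ and any $g(0)$, the formulas
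\[
 g'=cP,\qquad h_2=cQ,\qquad h_1=aP+bQ
\]
define an element of $E_\tau$. As $c(0)c(1)\ne0$, Hermite interpolation
gives cubics $P,Q$ for which $g',g'',h_2,h_2'$ have prescribed values at $0$
and $1$. Adding a multiple of $t^2(1-t)^2$ to $P$ preserves these values. It
also gives any value to $g(1)-g(0)=\int_0^1cP\,dt$, because $c$ has constant
sign.

(ii) The map $(A,B,C)\mapsto aA+bB+cC$ sends the triples with the degree
bounds of Definition~\ref{def:d} to the polynomials of degree
$\le k+N_\tau$. Its cokernel has dimension
\[
 \varepsilon(k)=(k+N_\tau+1)-(3k+2-\delta_1-\delta_2)+d_\tau(k),
\]
and we must show that this is zero. For $k\ge\ms(\tau)$, the values $A(0)$
and $B(0)$ are arbitrary on $Z_k$ and determine $C(0)$. So evaluation at $0$
has rank $2$ on $Z_k$, and its kernel is $tZ_{k-1}$. Hence
$d_\tau(k)=d_\tau(k-1)+2$, and $\varepsilon(k)$ is constant for
$k\ge\ms(\tau)$. Now divide a polynomial of degree $\le k+N_\tau$ by one of
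$a,b,c$ which attains the maximum in $N_\tau$. The quotient satisfies the
corresponding degree bound. The remainder has degree $<n_\tau$, and by
B\'ezout's identity all such polynomials lie in the image once $k$ is large.
So the constant is zero.
\end{proof}

By \eqref{eq:L}, part (ii) says that $\dim L_\tau=2k+2+N_\tau$. Inserting
this in \eqref{eq:strang}, we obtain:

\begin{corollary}\label{cor:closed}
For $k\ge\ms^*$,
\[
 \dim\cS^1_k(\cM)=(k+1)^2F_\Box+\tbinom{k+2}{2}F_\Delta
  -\sum_{\tau\in\cM_1^\circ}(2k+2+N_\tau)+3F_0^\circ+F_+ .
\]
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{Planar triangulations}
The $C^1$ splines on a planar triangulation correspond to constant gluing
data. Then $N_\tau=-1$ and $\ms^*\le5$, so for $k\ge5$ the dimension is
\[
 \tbinom{k+2}{2}F_\Delta-(2k+1)\,|\cM_1^\circ|+3F_0^\circ+F_+ .
\]
This is the formula of Morgan and Scott \cite{MS}.

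\subsection{A round corner}
Glue three rectangles around a vertex with the data $[t-1,-1,1]$. Then
$N_\tau=0$, and for $k\ge\ms^*$ the dimension is
$3(k+1)^2-3(2k+2)+3=3k^2$. This agrees with the value $48$ found for $k=4$
in \cite[\S7.2]{MVV}.

\subsection{A pruned octahedron}
The closed surface of \cite[\S7.3]{MVV} has six triangles, one rectangle and
six vertices, four of them crossing. Nine edges carry the data $[2t,-1,1]$,
with $N_\tau=0$, and two carry $[2t+t^2,-1,1]$, with $N_\tau=1$. For
$k\ge\ms^*$, Corollary~\ref{cor:closed} gives
\[
 (k+1)^2+6\tbinom{k+2}{2}-11(2k+2)-2+18+4=(2k-3)^2+k-4,
\]
as computed there.

\appendix

\section{On the notion of separability}

\subsection{The definition}
The wording of \cite[Definition~4.9]{MVV} asks only that $T_\tau(E_\tau)$ be
the product of its two projections. The proofs of Corollary~4.13 and
Proposition~5.2 of that paper use \eqref{eq:sep} for all $k\ge\ms(\tau)$,
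and this is why we took \eqref{eq:sep} as the definition. The two properties
differ only when the first derivatives at an end are not free, that is, when
the splines on the two faces are not ample there in the sense of \cite{MVV}.

\begin{lemma}
Suppose that, in degree $k$, $T_\tau(E_\tau)$ is the product of its two
projections, and that at each end the values of $g'$ and $h_2$ are arbitrary
on $E_\tau$. Then \eqref{eq:sep} holds.
\end{lemma}

\begin{proof}
By the hypotheses there is $S=(A,B,C)\in Z_k$ with $A(0),B(0)$ prescribed
and $S(1)=0$. Then $tS/(1-t)$ lies in $Z_k$, vanishes at $0$, and has
derivative $S(0)$ there. So $g,g',g'',h_2,h_2'$ take arbitrary values at
$0$, and the first projection is $\cH$. The other end is treated in the same
way.
\end{proof}

The degenerate case has to be excluded. Glue four rectangles around a vertex
with the data $[0,-(1+t^4),1]$, which satisfy Conditions~\ref{cond:1}
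and~\ref{cond:2}. For $k=3$, \eqref{eq:glue} says that $h_1=h_2=0$ and that
$g$ is any cubic. So $T_\tau(E_\tau)$ is a product, and the weaker wording
gives $\ms^*=3$. We have $d_\tau(3)=3$ on the four interior edges and
$d_\tau(3)=9$ on the eight boundary edges, so the formula would give
\[
 12+72+16-108+27+1=20 .
\]
But $\cS^1_3(\cM)=V\otimes V$, where $V$ is the space of continuous
functions made of two cubic pieces with zero derivative at the knot. Its
dimension is $5^2=25$.

\subsection{The bound}
Let $S_i=(A_i,B_i,C_i)$, $i=1,2$, be a basis of the syzygy module of
$[a,b,c]$ of minimal degrees $\mu\le\nu$, and let
$m=\min(\delta_1,\delta_2)$. The bound $\ms(\tau)\le\nu+m+4$ is stated in
\cite[Proposition~4.8]{MVV}. The interpolation in our proof of
Proposition~\ref{prop:explicit}(i) is taken from there, with $(c,0,-a)$ and
$(0,c,-b)$ in place of $S_1$ and $S_2$. With $S_1,S_2$ the argument needs
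one of the integrals $\int_0^1t^2(1-t)^2A_i\,dt$ to be nonzero, and without
this proviso the bound can fail.

Indeed, let $A_1,A_2$ be the Legendre polynomials of degrees $5$ and $6$ on
$[0,1]$. They are coprime, so $A_1B_2-A_2B_1=1$ for some $B_1,B_2$ of degree
$\le5$. Glue two triangles with the data
\[
 [\,A_1B_1+A_2B_2,\ -A_1^2-A_2^2,\ 1\,].
\]
The syzygies $S_1=(A_1,B_1,-A_2)$ and $S_2=(A_2,B_2,A_1)$ form a basis, and
their coefficients of $t^6$ are independent. Hence $\mu=\nu=6$ and
$\nu+m+4=11$. For $k\le11$, an element of $Z_k$ is $PS_1+QS_2$ with $P,Q$ of
degree $\le4$. By orthogonality,
$g(1)-g(0)=\int_0^1(PA_1+QA_2)\,dt=0$ on $E_\tau$, so the two ends are not
separated in either sense.

\end{document}
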